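# 2D-Magnetic Schrödinger Operator: Short Loops and Pointwise Spectral Asymptotics in a Drifting Frame

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of Ivrii's theorem on pointwise spectral asymptotics for 2-dimensional Schrödinger and Schrödinger–Pauli operators with a strong magnetic field, including the loop corrections of all orders. In a frame that follows the magnetic drift, the operator is a small perturbation of the Landau Hamiltonian for the whole time required by the Tauberian argument. Some remainders improve, and we find the curvature correction needed in a superstrong field.

## 0. Introduction

We consider the operator

$$A=\sum_{j,k=1}^2P_jg^{jk}P_k+V-\mathfrak z\mu hF,\qquad P_j=hD_j-\mu V_j,\tag{0.1}$$

with $0<h\le h_0$ and $\mu\ge1$. Here $F=g^{-1/2}|\partial_1V_2-\partial_2V_1|$ and $g=\det(g^{jk})^{-1}$. We study the value $e(x,x,0)$, $|x|<\frac12$, of the kernel of $E=1_{(-\infty,0]}(A)$. Other energies are reached by shifting $V$.

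The operator $A$ is self-adjoint in $L^2(X)$, $X\supset\{|x|<1\}$, and acts by (0.1) on test functions in this disc. There the coefficients are real and have bounded derivatives, $(g^{jk})\ge\epsilon_0$, and $F\ge\epsilon_0$. Each estimate uses finitely many derivatives. We assume nothing about boundary conditions or semiboundedness. For $\mu h\le1$ we take $\mathfrak z=0$ and assume

$$V\le-\epsilon_0,\qquad|\nabla(V/F)|\ge\epsilon_0.\tag{0.2}$$

For $\mu h\ge1$ the real constant $\mathfrak z$ is arbitrary, and we assume only

$$|V/F+(2n+1-\mathfrak z)\mu h|+|\nabla(V/F)|\ge\epsilon_0\qquad(n=0,1,\dots).\tag{0.3}$$

Under (0.2) a classical particle rotates fast and drifts slowly along a level line of $V/F$. About $\mu$ trajectories of energy $0$ return to a given point, and these *loops* are visible in $e(x,x,0)$. The main theorem of Ivrii [I1, §2.7] (see also [I2, Chapter 16]) compares $e(x,x,0)$ with the Weyl term corrected by the loops, and with the kernel of a solvable *pilot-model*. Theorem 3.2 below gives all of its estimates. For $\mu h\gg1$ and variable $g^{jk}$ or $F$, the pilot-model needs a correction. This is left as a problem in [I1, §2.6], and without it the estimate is false (Remark 3.4).

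The proof in [I1], the only one we know, has several layers. The pilot-model propagator, singular at each winding, is estimated zone by zone. The classical flow is averaged, and a Fourier integral operator is built for $\asymp\mu$ windings, with microhyperbolicity arguments near the singular times. The $\asymp\mu^2$ windings needed by the Tauberian theorem are controlled by the propagation theory of [I2, Chapter 13]. Finally, $A$ is compared with the pilot-model by successive approximations.

We replace these steps by three observations.

1. After division by $F$, the metric can be made Euclidean to first order along the whole drift line. In the moving frame the operator is then the Landau Hamiltonian plus $O(\mu^{-2})$. So $\mu^2$ windings are a *short* time for the perturbation. One WKB construction covers them all, and Duhamel's formula disposes of the boundary.
2. Division by $F$ is undone by an exact change of time.
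3. Each winding is a nonsingular oscillatory integral. Comparison with the pilot-model is differentiation in a parameter.

For $\mu h$ close to $1$ or large we also use wave packets in one Landau level. Only textbook semiclassical analysis is quoted.

The pilot-model, the scaling, the division by $F$ and the distinction between pole and equator come from [I1]. The coordinates are an area-preserving version of Fermi's. The frame is the Avron–Herbst type transformation for crossed fields [AK], and the change of time is in the spirit of [DK]. Our packets follow Hagedorn [Ha]; coherent states in strong fields were propagated by a normal form in [BV]. An analogue of the superstrong case for partial Bergman kernels is in [ZZ]. The curvature shift of Landau levels is known for constant curvature [FV]. Band-limited majorants go back to Beurling and Selberg.

### Plan of the paper

Section 1 reduces the problem to one matrix element of a propagator. Section 2 approximates this element in the drifting frame. Section 3 evaluates the loops and arrives at the main theorem.

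## 1. Pointwise asymptotics: reductions

### 1.1. Pilot-model and correction terms

Substitute $u=F^{1/2}g^{1/4}v$ in the quadratic form of $F^{-1/2}AF^{-1/2}$ and integrate by parts. This operator becomes the magnetic Laplace–Beltrami operator of the metric $Fg_{jk}$, with field equal to the area form, plus the potential

$$V/F-\mathfrak z\mu h+h^2q,\qquad q=-F^{-1}g^{-1/4}\textstyle\sum\partial_j(g^{jk}\partial_kg^{1/4}).$$

Let $\kappa$ be the Gauss curvature of this metric. Fix $x$, let the integer $m\ge0$ minimize $|V/F+(2m+1-\mathfrak z)\mu h|$ at $x$, and put

$$U=V/F\quad(\mu h\le1),\qquad U=V/F+h^2\bigl(q+m(m+1)\kappa\bigr)\quad(\mu h\ge1).\tag{1.1}$$

The *pilot-model* $\bar A$ is the operator (0.1) on $\mathbb R^2$ with $g^{jk}$ and $F$ frozen at $x$, and with $V/F$ replaced by the linear Taylor polynomial of $U$. A bar always refers to the pilot-model. The Weyl term is $h^{-2}\mathcal N^{\rm W}_x=\sqrt g\,|V(x)|/(4\pi h^2)$.

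A *loop* $\mathfrak l$ is a trajectory of energy $0$ and positive duration that starts and ends over $x$. Its *angle* is $\theta=\mu\int F\,dt$. Localize the integral

$$\frac1{2\pi i}\int t^{-1}e^{-itA/h}(x,x)\,dt\tag{1.2}$$

near the duration and the initial covector of $\mathfrak l$. For a non-degenerate loop, fixed $\mu$ and $h\to0$, the WKB and stationary phase methods expand the result as $e^{iS_{\mathfrak l}/h}\sum_{j\ge0}c_{\mathfrak lj}h^{j-1/2}$.

Let $\mathfrak Z$ consist of the loops of $\bar A$ with

$$|\sin\theta|\ge c_0\mu h,\qquad|\cos\theta|\ge C_0\max\bigl(\mu^{-1/2},(\mu h)^{1/3}\bigr),\tag{1.3}$$

where $c_0>0$ is arbitrary and $C_0$ is large. We will see that they are non-degenerate and continue to nearby loops of $A$. Summing over the latter, we set

$$h^{-2}\mathcal N_{x,{\rm corr}(r)}=2\operatorname{Re}\sum_{\mathfrak l}e^{iS_{\mathfrak l}/h}\sum_{j<r}c_{\mathfrak lj}h^{j-1/2},\tag{1.4}$$

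and we define $\bar{\mathcal N}_{x,{\rm corr}(r)}$ likewise. These are the correction terms of [I1, §§1.3, 2.4]. They vanish for $r=0$.

### 1.2. Coordinates along the drift line

Move $x$ to $0$. After a linear change of variables and a change of $\mu$ by a bounded factor, $(g^{jk}(0))=I$, $F(0)=1$ and $\partial_1V_2-\partial_2V_1>0$. Inequalities between $\mu$ and $h$ will be needed only up to constant factors.

Extend $F$ from a neighbourhood of $0$ to $X$ with $\frac12\le F\le2$. Put $\rho=1/F$ and $B=\rho^{1/2}A\rho^{1/2}$, which is self-adjoint on $F^{1/2}D(A)$. Let $J$ be the rotation by $\pi/2$ and $\Gamma$ the level line of $U$ through $0$. We assume $|\nabla U(0)|\gtrsim1$ until §3.3.

**Lemma 1.1.** *Near $0$ there are a gauge and coordinates, tangent to the old ones at $0$, in which $B$ acts on half-densities as*

$$B=\sum P_jG^{jk}P_k+U-\mathfrak z\mu h+h^2q_1,\qquad P=hD-\tfrac\mu2Jx,$$

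*with $\det G=1$ and $G=I+O(\operatorname{dist}(x,\Gamma)^2)$. Here $q_1=q$ for $\mu h\le1$, and $q_1=-m(m+1)\kappa$ for $\mu h\ge1$.*

*Proof.* In normal coordinates along $\Gamma$ the metric is $dn^2+a^2ds^2$, where $a=1-\varkappa(s)n+O(n^2)$. Draw the plane curve with curvature $\varkappa$ and the same initial point and direction. Near it the Euclidean metric is $dn'^2+(1-\varkappa n')^2ds^2$. Identify the two neighbourhoods by

$$\int_0^{n'}(1-\varkappa\nu)\,d\nu=\int_0^na(s,\nu)\,d\nu .$$

This map preserves area, so the field becomes $dx_1\wedge dx_2$. Since $n'=n+O(n^3)$, the metrics agree up to $O(n^2)$. ∎

Put

$$\varepsilon=\mu^{-1},\qquad\hbar=\mu h,\qquad\ell=(h/\mu)^{1/2},\qquad\tau=\mathfrak z\hbar-U(0).$$

We rescale unitarily by $x_{\rm old}=\varepsilon x$. The coefficients become functions of $\varepsilon x$, and $P=\hbar D-\frac12Jx$. Sometimes we use *magnetic units*, in which $x_{\rm old}=\ell x$ and energies are divided by $\hbar$. This replaces $(\hbar,\varepsilon)$ by $(1,\ell)$ and $U$ by $U/\hbar$.

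The Landau Hamiltonian $H=P^2$ has eigenvalues $(2n+1)\hbar$, with projectors $\Pi_n$. The guiding centre $Y=x-JP$ commutes with $P$. The norms $\|(1+H+Y^2)^ju\|$ define the topology of $\mathcal S(\mathbb R^2)$, and bounded functions of $H$ are bounded in each of them.

We extend the coefficients to $\mathbb R^2$ with bounded derivatives. Our approximate solutions decay rapidly away from a point of $\Gamma$ close to $0$. A cut-off to the coordinate patch changes them and their residuals by $O(\ell^\infty)$ and makes Duhamel's formula applicable. We do not display this cut-off.

### 1.3. Cut-off in energy

Let $\delta$ be $\hbar^{1/2}$ times the Dirac mass at $0$. The normalized kernel is

$$\mathsf e:=\ell^2e(0,0,0)=\|E\delta\|^2:=\sup\{|\langle\delta,u\rangle|^2:\ u=Eu,\ \|u\|=1\}.$$

Let $\hbar\le1$, $A_0=H-\tau$ and $\mathcal P=1_{(-\infty,1/2]}(A_0)$. Take a real $\chi\in C_0^\infty$ equal to $1$ on $[0,|\tau|+2]$. With $\hat u(\xi)=\int e^{-ix\cdot\xi/\hbar}u\,dx$, define the even Schwartz functions $f_c$ and $f$ by

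$$\hat f_c=\hbar^{1/2}\chi(|\xi|^2),\qquad f=f_c+\mathcal P(\delta-f_c).$$

For $\hbar\ge1$ we make the same construction in magnetic units.

**Lemma 1.2.** *For $\hbar\le1$ we have $f-f_c=O(\hbar^\infty)$ in $\mathcal S$, and*

$$\mathsf e=\|EF^{1/2}f\|^2+O(\varepsilon\hbar^\infty).$$

*For $\hbar\ge1$ this formula holds with error $O(\ell)$.*

*Proof.* The second case is the first one with $(\hbar,\varepsilon)=(1,\ell)$. Regard $BF$ as a smooth family in $\varepsilon$, equal to $A_0$ at $\varepsilon=0$.

We solve $(\partial_t+BF)u_\varepsilon=0$, $u_\varepsilon(0)=\delta-f_c$, approximately. Expand the coefficients at $x=0$ and use $x=i\hbar\partial_\xi$. The usual recursion gives $\hat u_\varepsilon$ as a series in $\hbar$ whose $j$-th term is $e^{-t(|\xi|^2-\tau)}$ times a polynomial in $t$. Each term is supported where $|\xi|^2-\tau\ge2$, and is $O(e^{-t})$ as a symbol of order $-j$. With enough terms, the residual $r_\varepsilon$ and $\partial_\varepsilon r_\varepsilon$ are $O(\hbar^Ne^{-t})$ in any prescribed norm of $\mathcal S$.

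Put $z=e^{-tA_0}(1-\mathcal P)(\delta-f_c)-u_0$. Then $(\partial_t+A_0)z=-r_0$, and

$$z(t)=-\int_0^te^{(t'-t)A_0}(1-\mathcal P)r_0\,dt'+\int_t^\infty e^{(t'-t)A_0}\mathcal Pr_0\,dt'=O(\hbar^Ne^{-t/2}).$$

Since $z(0)=f_c-f$, the first assertion follows. Next, $u=u_\varepsilon+z$ starts from $\delta-f$, tends to $0$, and satisfies

$$(\partial_t+BF)u=r_\varepsilon-r_0+(BF-A_0)z=O(\varepsilon\hbar^Ne^{-t/2}).$$

Let $v=Ev$ be a unit vector with bounded spectral support. It is smooth near $0$ by ellipticity, and $\|e^{tA}v\|\le1$. Integrating the derivative of $\langle F^{1/2}u(t),e^{tA}v\rangle$ over $t>0$ gives $\langle\delta-F^{1/2}f,v\rangle=O(\varepsilon\hbar^N)$. Take the supremum over $v$ and use $\|f\|=O(\hbar^{-1/2})$. ∎

### 1.4. Tauberian estimate and change of time

Write

$$[\varphi]=\langle\varphi(A/\hbar)F^{1/2}f,F^{1/2}f\rangle,\qquad\tilde w(\lambda)=\int w(t)e^{-it\lambda}dt.$$

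Fix a small $t_0$ and an even real $\chi_0\in C_0^\infty(-t_0,t_0)$ equal to $1$ for $|t|\le t_0/2$. Put

$$\Theta(\lambda)=\frac12+{\rm p.v.}\!\int\frac{\chi_0(t)}{2\pi it}e^{-it\lambda}dt.$$

The numbers $m_j=\sup_{[j,j+1]}|\Theta-1_{(-\infty,0]}|$ decrease rapidly. Take $\varphi\ge0$ with $\varphi\ge1$ on $[0,1]$ and with Fourier transform in $C_0^\infty(-t_0,t_0)$. Then

$$|\Theta-1_{(-\infty,0]}|\le\sum_jm_j\varphi(\cdot-j)=\tilde\chi_1,\qquad\chi_1\in C_0^\infty(-t_0,t_0).$$

Apply this inequality to $TA/\hbar$, where $T\asymp\varepsilon^{-2}$ is a power of $2$, and split the time integrals dyadically. With $L=1,2,4,\dots$ we obtain

$$\|EF^{1/2}f\|^2=[\Theta]+2\operatorname{Re}\sum_{L<T}[\tilde w_L]+O\Bigl(\frac{|[\tilde v_0]|}T+\sum_{L\le T}\frac LT\,|[\tilde v_L]|\Bigr).\tag{1.5}$$

Here $v_0=\chi_1(t/T)\chi_0(t)$. The other functions are supported in $t>0$, where

$$w_L=\frac{\chi_0(t/2L)-\chi_0(t/L)}{2\pi it},\qquad v_L=\frac{2\pi it}L\,\chi_1(t/T)\,w_L.$$

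Both are *weights of scale $L$*: they are supported in $[t_0L/2,2t_0L]$ and their $j$-th derivatives are $O(L^{-1-j})$. Fix $\zeta\in C_0^\infty(0,5t_0)$ equal to $1$ near $[t_0/4,4t_0]$.

**Lemma 1.3.** *For a weight $w$ of scale $L$,*

$$[\tilde w]=\frac1{2\pi}\iint\tilde w(\omega)\,\zeta(t/L)\,K(t,\omega)\,dt\,d\omega,\qquad K(t,\omega)=\langle e^{-it(B/\hbar-\omega\rho)}f,f\rangle.\tag{1.6}$$

*Proof.* The operator $S_\omega(t)=e^{-it(B/\hbar-\omega\rho)}$ is entire in $\omega$. For $t>0$ its norm is at most $e^{-t\operatorname{Im}\omega/2}$ in the upper half-plane and $e^{2t|\operatorname{Im}\omega|}$ in the lower one. Moving the contour up or down shows that $\int\tilde w(\omega)S_\omega(t)\,d\omega=0$ unless $t_0L/4\le t\le4t_0L$.

So we may drop $\zeta$ and integrate over $t>0$, $\operatorname{Im}\omega=1$. It remains to use

$$\int_0^\infty S_\omega\,dt=-iF^{1/2}(A/\hbar-\omega)^{-1}F^{1/2},\qquad\frac1{2\pi i}\int_{\operatorname{Im}\omega=1}\frac{\tilde w(\omega)\,d\omega}{\lambda-\omega}=\tilde w(\lambda).\qquad∎$$

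For every $M$ we have $\int|\tilde w(\omega)|\langle\omega L\rangle^Md\omega=O(1/L)$. **We therefore omit powers of $\langle\omega L\rangle$ from all estimates**, so that $\omega=O(1/L)$. In particular, a bound for $K$ on $t\asymp L$ is also a bound for $[\tilde w]$.

### 1.5. Short times

**Lemma 1.4.** *For $\hbar\le1$,*

$$[\tilde v_0]=O(1),\qquad[\Theta]=\frac\tau{4\pi\hbar}+O(\hbar),\qquad[\Theta]_A-[\Theta]_{\bar A}=O(\varepsilon\hbar).$$

*Proof.* Replacing $f$ by $f_c$ costs $O(\hbar^\infty)$. For $|t|\le t_0$, the WKB method in the momentum representation gives

$$\langle e^{-itA/\hbar}F^{1/2}f_c,F^{1/2}f_c\rangle\sim\hbar^{-1}\sum_j(i\hbar)^j\int e^{-it\lambda(t,\xi)/\hbar}a_j(t,\xi)\,d\xi .$$

Here $\lambda$ and $a_j$ are real and smooth, also in $\varepsilon$. At $t=0$ we have $\lambda=|\xi|^2-\tau$ and $a_0=(2\pi)^{-2}\chi^2$.

Near $\lambda=0$, take $\lambda$ as a variable and use stationary phase in $(t,\lambda)$. Elsewhere integrate by parts in $t$. This classical computation [DS, Chapter 10] gives $[\tilde v_0]=O(1)$ and

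$$[\Theta]\sim\hbar^{-1}\sum(i\hbar)^j\alpha_j(\varepsilon),$$

with real smooth $\alpha_j$ and $\alpha_0=\tau/4\pi$. Since $[\Theta]$ is real, $\alpha_1=0$. Since $A=\bar A$ at $\varepsilon=0$, the difference in question is $O(\varepsilon\hbar+\hbar^\infty)$.

Alternatively, keep $f$ and expand to first order in $\varepsilon$ by Duhamel's formula. The reflection $x\mapsto-x$ fixes $f$ and changes the sign of $\varepsilon$, so the first-order term vanishes. Hence the difference is also $O(\varepsilon^2\hbar^{-M})$ for some $M$. The smaller of the two bounds is $O(\varepsilon\hbar)$. ∎

For bounded $\mu$, the argument with $T=1$ already gives $\mathsf e=\tau/(4\pi\hbar)+O(1)$. As $\mathfrak Z$ is then empty, this is all that Theorem 3.2 asserts. From now on $\varepsilon$ is small.

## 2. Propagation in the drifting frame

### 2.1. The frame

Let $\gamma'=J\nabla U(\gamma)$, $\gamma(0)=0$, so that $\gamma$ runs along $\Gamma$. For $0\le t\le5t_0T$ write $\gamma=\gamma(\varepsilon^2t)$ and $y(t)=\gamma/\varepsilon$. Define

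$$(\mathcal T_t\phi)(x)=\exp\Bigl(\frac i\hbar\bigl(\Sigma+\tfrac12(Jy+\dot y)\cdot x\bigr)\Bigr)\phi(x-y),$$

$$\dot\Sigma=\tau-\tfrac14|\dot y|^2+\tfrac12Jy\cdot\dot y-\tfrac12\ddot y\cdot y,\qquad\Sigma(0)=0.$$

Direct differentiation gives $P\mathcal T_t=\mathcal T_t(P+\frac12\dot y)$ and

$$i\hbar\dot{\mathcal T}_t=\mathcal T_t\bigl(\dot y\cdot P-(J\dot y+\tfrac12\ddot y)\cdot x+\tfrac14|\dot y|^2-\tau\bigr).$$

Also $J\dot y=-\varepsilon\nabla U(\gamma)$. Hence $\psi=e^{i\omega\int_0^t\rho(\gamma)}\mathcal T_t\phi$ solves $i\hbar\dot\psi=(B-\hbar\omega\rho)\psi$ if and only if

$$i\hbar\dot\phi=(H+\varepsilon^2W+\varepsilon\hbar\omega Z)\phi,\tag{2.1}$$

where $\varepsilon Z=\rho(\gamma)-\rho(\gamma+\varepsilon x)$ and

$$\begin{aligned}\varepsilon^2W={}&(P+\tfrac12\dot y)\cdot\bigl(G(\gamma+\varepsilon x)-I\bigr)(P+\tfrac12\dot y)+h^2q_1(\gamma+\varepsilon x)\\&+U(\gamma+\varepsilon x)-U(\gamma)-\varepsilon\nabla U(\gamma)\cdot x+\tfrac12\ddot y\cdot x.\end{aligned}$$

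By Lemma 1.1, $G(\gamma)=I$ and $\nabla G(\gamma)=0$ *at all times*. So for $\hbar\le1$ the coefficients of $W$ and $Z$ are uniformly smooth in $(\varepsilon^2t,x)$, with at most quadratic growth in $x$. For the pilot-model, $W=Z=0$ and $\bar y=t\dot y(0)$.

For $t\gtrsim1$, Taylor's formula gives $|y|\asymp\varepsilon t$ and

$$y-\bar y=O(\varepsilon^3t^2),\qquad\Sigma-\bar\Sigma=O(\varepsilon^4t^3),\qquad\int_0^t(\rho(\gamma)-1)\,dt=O(\varepsilon^2t^2).\tag{2.2}$$

These bounds may be differentiated in $t$.

### 2.2. Semiclassical approximation

We call an error *negligible* if it is $O(\hbar^\infty)$ and its values for $A$ and $\bar A$ differ by $O(\varepsilon\langle\varepsilon L\rangle^3\hbar^\infty)$.

**Proposition 2.1.** *Let $\hbar\le1$, $L\le T$ and $t/L\in\operatorname{supp}\zeta$. Up to a negligible error,*

$$K(t,\omega)=\hbar\,e^{i\Sigma/\hbar}\,(e^{-itH/\hbar}u_t)(-y),\qquad\hat u_t=e^{i\Psi/\hbar}b.\tag{2.3}$$

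*Here $b$ is a classical symbol in $\hbar$, supported in a fixed ball. With all derivatives in $(t,\xi)$,*

$$\Psi=O(\varepsilon^2t),\qquad\bar\Psi=0,\qquad b=O(1),\qquad b-\bar b=O(\varepsilon\langle\varepsilon t\rangle).$$

*If $\varepsilon L\ge C_1$, with $C_1$ large, then $K$ itself is negligible.*

*Proof.* We first replace $f$ by $f_c$. The pilot-model solution with data $v\in\mathcal S$ is $e^{i\omega t}\bar{\mathcal T}_te^{-itH/\hbar}\mathcal T_0^{-1}v$. It is concentrated in $|x|\lesssim\langle\varepsilon t\rangle$. The coefficients of $B-\bar B$ are $O(\varepsilon^2\langle x\rangle^2)$, and $\rho-1=O(\varepsilon|x|)$. By Duhamel's formula, the two evolutions of $v$ differ in $L^2$ by $O(\hbar^{-1}\varepsilon\langle\varepsilon t\rangle^3)$ times a norm of $v$ in $\mathcal S$. Together with Lemma 1.2, this shows that the replacement causes a negligible error.

Now put $\phi=e^{-itH/\hbar}u$ in (2.1). Conjugation by $e^{itH/\hbar}$ composes Weyl symbols with the linear periodic flow of $H$. Therefore

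$$i\hbar\dot u=(\varepsilon^2W_t+\varepsilon\hbar\omega Z_t)u,\qquad\hat u|_{t=0}=\hbar^{1/2}\chi(|\xi+\tfrac12\dot y(0)|^2).$$

All derivatives of the symbols $W_t$ and $Z_t$ are polynomially bounded, uniformly in $t$. We seek $\hat u=\hbar^{1/2}e^{i\Psi/\hbar}\sum\hbar^jb_j$. With $W_t^0$ the principal symbol, the eikonal equation is

$$\partial_t\Psi+\varepsilon^2W^0_t(-\nabla\Psi,\xi)=0,\qquad\Psi|_{t=0}=0.$$

In the variable $\varepsilon^2t\lesssim t_0$ this is a short-time problem, and the method of characteristics needs only bounds on the $(x,\xi)$-derivatives. It gives $\Psi=O(\varepsilon^2t)$ on a fixed large ball. The $t$-derivatives are then bounded by the equation.

All coefficients of the transport equations are $O(\varepsilon^2+\varepsilon|\omega|)$. Hence $b_j-b_j|_{t=0}=O(\varepsilon^2t+\varepsilon)$, and the supports stay bounded. The residual is $O((\varepsilon^2+\varepsilon|\omega|)\hbar^N)$, so the Duhamel error is negligible.

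Next, $\langle\psi,f_c\rangle=\hbar^{1/2}(Q\psi)(0)$, where $Q$ has Weyl symbol $\chi(|\xi-\frac12Jx|^2)$. Moving $Q$ through $\mathcal T_te^{-itH/\hbar}$ gives a pseudodifferential operator with uniformly bounded symbol, which changes only the amplitude. We also absorb $e^{i\omega\int\rho(\gamma)}$ into the amplitude. By (2.2), this proves (2.3) with the stated bounds.

Finally, $e^{-itH/\hbar}u_t$ is microlocalized in a fixed ball. So is its derivative along a linear interpolation between $(\bar\Psi,\bar b)$ and $(\Psi,b)$, and this derivative carries a factor $O(\varepsilon\langle\varepsilon t\rangle/\hbar)$. For $\varepsilon L\ge C_1$ the point $-y$ is outside that ball, and (2.2) gives the last assertion. ∎

### 2.3. Strong and superstrong magnetic field

Errors $O(\hbar^\infty)$ are not small when $\hbar$ is near $1$. We now prove a second estimate, which is sharp in $\ell$ and crude in $\hbar$. We work in magnetic units.

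For $\hbar\le1$ put $f_*=\mathcal T_0^{-1}f$. For $\hbar\ge1$ put $f_*=\Pi_mf$, and define $[\,\cdot\,]$ and $K$ with $\mathcal T_0f_*$ in place of $f$. Let $\eta=\varepsilon^2L/\ell$; this is the drift measured in magnetic lengths.

**Proposition 2.2.** *For $L\le T$ and $t/L\in\operatorname{supp}\zeta$,*

$$|K|\le C_\hbar\langle\eta\rangle^{-2},\qquad|K-\bar K|\le C_\hbar\,\ell\,\bigl(\eta\langle\eta\rangle^{-2}+L^{-1}+\ell\bigr),\tag{2.4}$$

*where $C_\hbar=C\max(1,\hbar^{-M})$ for some $M$.*

*Proof.* Here $O(\cdot)$ refers to vectors in $\mathcal S$ and to continuous operators on $\mathcal S$, with constants of the type $C_\hbar$. Note that

$$\varepsilon^2=\ell^2/\hbar,\qquad\ell^4=h^2\varepsilon^2,\qquad\varepsilon^2\lesssim1/L.$$

Equation (2.1) reads $i\dot\phi=(H+\mathcal V)\phi$ with $\mathcal V=\mathcal V_1+\mathcal V_2$, where

$$\mathcal V_1=P\cdot\bigl(G(\gamma+\ell x)-I\bigr)P+\ell^2q_1(\gamma+\ell x)+\tfrac12\varepsilon^2U''(\gamma)x\cdot x+O(\varepsilon^2\ell),$$

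$$\mathcal V_2=-\omega\ell\,\nabla\rho(\gamma)\cdot x+O(\ell^2/L).$$

We treat each component $\Pi_nf_*$ separately; powers of $n$ are absorbed by the norms of $\mathcal S$. Put $R=(H-2n-1)^{-1}(1-\Pi_n)$.

*Step 1: the effective Hamiltonian.* We claim that

$$\Pi_n(\mathcal V_1-\mathcal V_1R\mathcal V_1)\Pi_n=\varepsilon^2\bigl(\mathcal Q+O(\ell)\bigr)\Pi_n.\tag{2.5}$$

Here $\mathcal Q$ is a real constant plus a real quadratic form in $Y$, and the form is bounded independently of $n$.

For a symmetric traceless matrix polynomial $\mathcal G$ of degree at most $3$,

$$\Pi_n\,P\cdot\mathcal G(x)P\,\Pi_n=-\tfrac12n(n+1)\,\mathcal D(Y)\,\Pi_n,\qquad\mathcal D=\textstyle\sum\partial_j\partial_k\mathcal G^{jk}.\tag{2.6}$$

Indeed, the Weyl symbol of $P\cdot\mathcal GP$ is $p\cdot\mathcal Gp+\frac14\mathcal D$, evaluated at $x=Y+Jp$. Its average over rotations of $p$ is $(\frac14-\frac18|p|^4)\mathcal D(Y)$, and $|p|^4$ is the symbol of $H^2+1$.

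Apply (2.6) to the cubic Taylor polynomial of $\log G$ at $\gamma$. This is traceless because $\det G=1$. It agrees with $G-I$ up to fourth order.

For $\hbar\le1$ the quadratic part of the metric contributes a constant, and terms of order $\ell^3$ are $O(\varepsilon^2\ell)$. This proves (2.5) in that case.

For $\hbar\ge1$ we have $n=m$. The linearized curvature formula gives $\kappa=-\frac12\mathcal D+O(|x|^2)$. So the terms of orders $\ell^2$ and $\ell^3$ from the metric cancel those from $q_1=-m(m+1)\kappa$. The coefficient of $\ell^4$ is an even self-adjoint polynomial in $Y$ of degree at most $4$. Its quartic part is found by replacing $x$ with a fixed vector $a$. It is therefore the coefficient of $\ell^4$ in the $m$-th eigenvalue of the oscillator $P\cdot G(\gamma+\ell a)P$. That eigenvalue is $2m+1$, since $\det G=1$, so the quartic part vanishes. The remaining terms are $O(\ell^5+\varepsilon^2\ell)=O(\varepsilon^2\ell)$, and (2.5) follows.

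*Step 2: the packet.* By (2.5),

$$\Pi_n(\mathcal V-\mathcal VR\mathcal V)\Pi_n=(\varepsilon^2\mathcal Q+\mathcal C)\Pi_n,$$

$$\mathcal C=-\omega\ell\nabla\rho(\gamma)\cdot Y+O(\varepsilon^2\ell+\ell^2/L)=O(\ell/L).$$

In the range of $\Pi_n$, solve

$$i\dot v=\varepsilon^2\mathcal Qv,\quad v(0)=\Pi_nf_*;\qquad i\dot v'=\varepsilon^2\mathcal Qv'+\mathcal Cv,\quad v'(0)=0.$$

The quadratic flow is bounded on $\mathcal S$ for $\varepsilon^2t\lesssim1$. Hence $v'=O(\ell)$ and $\dot v,\dot v'=O(1/L)$. Put

$$\phi=e^{-i(2n+1)t}(1-R\mathcal V+R\mathcal VR\mathcal V)(v+v').$$

Up to the exponential factor, the residual $(H+\mathcal V-i\partial_t)\phi$ equals

$$\mathcal Cv'+(\mathcal VR)^2\mathcal V(v+v')+i\partial_t\bigl((R\mathcal V-R\mathcal VR\mathcal V)(v+v')\bigr).$$

Since $\mathcal V=O(\ell^2+\ell/L)$, this is $O((\ell^2+\ell/L)/L)$. Apply Duhamel's formula, sum over $n$, and use $\varepsilon^2t\asymp\ell\eta$. Up to $O(\ell^2+\ell/L)$ in $L^2$, the true solution in the drifting frame is

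$$e^{-itH}\bigl(f_*+i\omega t\ell\,\nabla\rho(0)\cdot Yf_*+O(\ell\eta)\bigr).\tag{2.7}$$

*Step 3: the overlap.* To obtain $K$ we pair (2.7) with $e^{-i\omega\int\rho(\gamma)}\mathcal T_t^{-1}\mathcal T_0f_*$. The operator acting on $f_*$ is a phase factor times a translation of phase space by a vector of length $\asymp\eta$. By (2.2), the phase and the vector differ from those of the pilot-model by $O(\ell\eta\langle\eta\rangle^2)$.

A pairing of two Schwartz functions is a Schwartz function of the translation vector. So the first term of (2.7) gives $\bar K+O(\ell\eta\langle\eta\rangle^{-2})$, with $\bar K=O(\langle\eta\rangle^{-2})$. The third term gives $O(\ell\eta\langle\eta\rangle^{-2})$.

The second term gives $\ell$ times a Schwartz function of the vector. At the origin this function is $O(\ell)$, because $f_*$ is even up to $O(\ell)$ and $Y$ is odd. This proves the second estimate in (2.4). The first follows, since $\eta\lesssim1/\ell$ and $\ell/L=\varepsilon^2/\eta$. ∎

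## 3. Pointwise asymptotics: calculations

### 3.1. Stationary phase calculations

We use two standard facts. In both, the amplitude $a$ has fixed compact support, $a$ and $\nabla\Phi$ are bounded in $C^\infty$, and $\Lambda\gtrsim1$.

**(a)** *Stationary phase* [Hö, §7.7]. Suppose $|\nabla\Phi|+|\det\Phi''|\ge c$ in $\mathbb R^d$. Then $\int e^{i\Lambda\Phi}a$ is, up to $O(\Lambda^{-\infty})$, a sum over critical points of $e^{i\Lambda\Phi}\Lambda^{-d/2}$ times classical symbols. Everything depends smoothly on parameters. In particular, if $\partial_\sigma\Phi=O(\delta_1)$ and $\partial_\sigma a=O(\delta_2)$, then $\partial_\sigma$ multiplies the bound for each term and remainder by $\Lambda\delta_1+\delta_2$.

**(b)** *Van der Corput's lemma* [St, Chapter VIII]. If $d=1$ and $|\Phi'|+|\Phi''|+|\Phi'''|\ge c$, the integral is $O(\Lambda^{-1/3})$.

The operator $H$ is the oscillator $\hbar^2D^2+\frac14|x|^2$ minus the angular momentum. Hence $(e^{-itH/\hbar}u)(x)$ has Mehler's two representations

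$$\frac1{4\pi^2\hbar^2\cos t}\int\exp\frac i\hbar\Bigl(\frac{e^{tJ}x\cdot\xi}{\cos t}-\bigl(|\xi|^2+\tfrac14|x|^2\bigr)\tan t\Bigr)\hat u(\xi)\,d\xi,\tag{3.1}$$

$$\frac1{4\pi i\hbar\sin t}\int\exp\frac i\hbar\Bigl(\frac{|x|^2+|x'|^2}4\cot t-\frac{e^{tJ}x\cdot x'}{2\sin t}\Bigr)u(x')\,dx'.\tag{3.2}$$

Let $\hbar\le1$ and $\varepsilon L\le C_1$. Fix a small $c_1$. Take a periodic partition of unity for the *polar windows* $|t-\pi k|<2c_1$ and the *equatorial windows* $c_1<t-\pi k<\pi-c_1$. We insert (3.1) into (2.3) in the former, and (3.2) in the latter. Neither formula is singular where it is used.

Let $I_k$ be the part of $\int\zeta(t/L)K\,dt$ carried by the two windows with index $k$. The critical points of these integrals are the zero-energy trajectories of $B$ from $0$ to $0$. They are the loops of $A$, and $t$ is their angle. Let $I_k^{(r)}$ collect the first $r$ stationary phase terms of the loops retained in (1.4). Put

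$$\nu_k=\frac{\pi k\varepsilon|\nabla U(0)|}{2\sqrt\tau},\qquad d_k=1-\nu_k^2,\qquad\beta_k=\min\bigl(1,(\hbar/\varepsilon k)^{r+1/2}\bigr)+\beta_k',$$

$$\beta_k'=\begin{cases}\hbar^{1/3}&\text{if }|d_k|\le2C_0^2\max(\varepsilon,\hbar^{2/3}),\\ \hbar^{r+1/2}|d_k|^{-1/4-3r/2}&\text{otherwise.}\end{cases}$$

**Proposition 3.1.** *$I_0$ is negligible. For $k\ge1$, up to negligible errors,*

$$|I_k-I_k^{(r)}|\lesssim\beta_k,\qquad|I_k-I_k^{(r)}-\bar I_k+\bar I_k^{(r)}|\lesssim\beta_k\,(\varepsilon^2k/\hbar+\varepsilon).\tag{3.3}$$

*Proof.* Interpolate linearly, with parameter $\sigma\in[0,1]$, between the barred and unbarred $\Sigma,y,\Psi,b$. By (2.2) and Proposition 2.1, $\partial_\sigma$ of the phase is $O(\varepsilon^2k)$ and $\partial_\sigma$ of the amplitude is $O(\varepsilon)$. We prove the first bound for all $\sigma$, using only (a), (b), integration by parts and trivial estimates. Differentiation in $\sigma$ then gives the second bound. The non-degenerate critical points found below continue in $\sigma$, as claimed in §1.1.

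*Polar windows.* Put $t=\pi k+z$ and $p(z)=-e^{tJ}y/\cos t$. The integral is $\hbar^{-1}\iint e^{i\Phi/\hbar}a\,dz\,d\xi$, where

$$\Phi={\rm const}+\tau z-\bigl(|\xi|^2+\tfrac14|y|^2\bigr)\tan z+p(z)\cdot\xi+O(\varepsilon\nu_k)$$

and $|p(0)|=2\sqrt\tau\,\nu_k(1+O(\varepsilon))$. If $\nu_k\ge Cc_1$, the phase is non-stationary in $\xi$.

Otherwise $\Phi$ is, modulo a constant, an $O(\nu_k)$-small perturbation of $\tau z-|\xi|^2\tan z$. Away from $|\xi|=\sqrt\tau$ it is non-stationary in $z$. Near that circle, for each direction of $\xi$, it has one non-degenerate critical point in $(z,|\xi|)$. This point lies within $O(\nu_k)$ of $(0,\sqrt\tau)$, and the critical value is

$${\rm const}+\sqrt\tau\,p(0)\cdot\xi/|\xi|+O(\nu_k^2).$$

By (a), we are left with an integral over the circle, with bounded amplitude and large parameter $\Lambda=\nu_k/\hbar$. Its phase is close to $2\tau$ times a cosine, so there are two non-degenerate critical points. At these points $|\sin t|\asymp\nu_k$.

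For $\Lambda\gtrsim1$ the $r$-term remainder is $O(\Lambda^{-r-1/2})$. For $\Lambda\lesssim1$ the integral is $O(1)$. By (1.3), a loop is retained only in the first case and omitted only in the second. When $\Lambda\asymp1$, every term is $O(1)$. This gives the first summand of $\beta_k$.

*Equatorial windows.* Write $u_t$ in (3.2) as a Fourier integral and apply (a) in $(x',\xi)$. The Hessian is uniformly non-degenerate because $\Psi=O(\varepsilon)$. We obtain $\int e^{i\Phi/\hbar}a\,dt$ with bounded $a$, where

$$\Phi={\rm const}+\tau(t+\nu_k^2\cot t)+O(\varepsilon)\quad\text{in }C^\infty.$$

At a critical point $\cos^2t=d_k+O(\varepsilon)$. By (b) the integral is always $O(\hbar^{1/3})$. If $|d_k|\ge c$, then (a) gives the remainder $O(\hbar^{r+1/2})$.

Let $C\max(\varepsilon,\hbar^{2/3})\le|d_k|\le c$, and substitute $t=\pi k+\frac\pi2+|d_k|^{1/2}v$. Then

$$|d_k|^{-3/2}\,\partial_v\Phi=\tau\bigl(\operatorname{sign}d_k-\nu_k^2|d_k|^{-1}\tan^2(|d_k|^{1/2}v)\bigr)+O(\varepsilon/|d_k|).$$

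For bounded $v$, (a) applies with $\Lambda=|d_k|^{3/2}/\hbar$. For large $v$, the right side is $\asymp v^2$ in modulus and its $j$-th derivative is $O(|v|^{2-j})$. Each integration by parts then gains $(\Lambda|v|^3)^{-1}$. Thus the remainder is $O(|d_k|^{1/2}\Lambda^{-r-1/2})$, which is the second line of $\beta_k'$, and each term is $O(\hbar^{1/3})$.

For large $C_0$, all retained loops satisfy $d_k\ge C\max(\varepsilon,\hbar^{2/3})$. Loops are omitted only in windows covered by the first line of $\beta_k'$, or when $\hbar\asymp1$ and $\beta_k\asymp1$. In both cases the integral and the retained terms are separately $O(\beta_k)$.

Finally, for $k=0$ we have $t\gtrsim t_0$ and $y=O(\varepsilon)$, so both phases are non-stationary. ∎

We must check that these terms are those of (1.4). By the transport equations, each term of $b$ is $e^{i\omega t'}$ times a polynomial in $\omega$. Here $t'=\int\rho\,dt$ is taken along the corresponding trajectory of $B$; at energy $0$ it is the time in which $A$ runs through that trajectory. After integration in $\omega$, the amplitude in (1.6) is thus a combination of derivatives of $w$ at $t'$.

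Fix $\varepsilon$ and a loop. Repeat the construction with $w$ equal to $(2\pi it)^{-1}$ times a narrow cut-off near its duration, and with the initial vector microlocalized near its initial covector. This localizes our oscillatory integral at one critical point without changing the terms there. The left side of (1.6) becomes $\ell^2$ times the localized integral (1.2), modulo $O(\hbar^\infty)$.

Asymptotic expansions are unique, and $\sum w_L=(2\pi it)^{-1}$ near the duration of every loop. So the contributions of all $I_k^{(r)}$ to $2\operatorname{Re}\sum[\tilde w_L]$ add up to

$$\mathsf c_r:=\ell^2h^{-2}\mathcal N_{x,{\rm corr}(r)}.$$

### 3.2. Summation

The $k$-th windows enter $\sum[\tilde w_L]$ with weight $O(1/k)$, and they enter the Tauberian remainder in (1.5) with weight $O(\varepsilon^2)$. Here $k\lesssim1/\varepsilon$. Unless $k\asymp1/\varepsilon$, the term $\beta'_k$ is dominated by the first summand of $\beta_k$. Near $0$ the numbers $d_k$ have spacing $\asymp\varepsilon$, so

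$$\sum_k\beta_k'\lesssim\hbar^{1/3}+\varepsilon^{-1}\hbar^{\min(1,\,r+1/2)}.\tag{3.4}$$

Take $r=0$ and use Lemma 1.4. The short times and the windows then contribute $O(\varepsilon^2+\varepsilon\hbar^{1/2})$ to the Tauberian remainder.

**Case $\hbar\le\varepsilon$.** There are $O(|\log\hbar|)$ scales, so the negligible errors add up to $O(\hbar^\infty)$. Lemmas 1.2 and 1.4 with (1.5), (3.3) and (3.4) give

$$\Bigl|\mathsf e-\frac\tau{4\pi\hbar}-\mathsf c_r\Bigr|\lesssim\varepsilon^2+\varepsilon\hbar^{1/3}+\hbar+(\hbar/\varepsilon)^{r+1/2}.\tag{3.5}$$

In the comparison with the pilot-model, the first summand of $\beta_k$ contributes only

$$\sum_kk^{-1}(\hbar/\varepsilon k)^{r+1/2}\min(1,\varepsilon^2k/\hbar).$$

Therefore

$$|\mathsf e-\bar{\mathsf e}-\mathsf c_r+\bar{\mathsf c}_r|\lesssim\begin{cases}\varepsilon^{1/2},&r=0,\\ \varepsilon^2+\varepsilon\hbar^{1/3}+\hbar+\varepsilon^2\hbar^{-1}(\hbar/\varepsilon)^{r+1/2},&r\ge1.\end{cases}\tag{3.6}$$

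**Case $\varepsilon\le\hbar\le1$.** Proposition 2.2 gives

$$|K|\lesssim\hbar^{-M}\langle\varepsilon L\rangle^{-2},\qquad|K-\bar K|\lesssim\hbar^{-M}\varepsilon\bigl(\varepsilon L\langle\varepsilon L\rangle^{-2}+L^{-1}\bigr).\tag{3.7}$$

We distinguish three ranges of scales.

- *$\varepsilon L\ge C_1$.* Here $K$ is also negligible. Geometric means of the two sets of bounds give $|K|\lesssim(\varepsilon L)^{-3/2}$ and $|K-\bar K|\lesssim\varepsilon(\varepsilon L)^{-1/5}$. So these scales contribute $O(\varepsilon)$ to the difference and to the Tauberian remainder. The negligible errors of the smaller scales enter that remainder with total weight $O(\varepsilon)$. The whole Tauberian remainder is thus $O(\varepsilon)$.

- *$\varepsilon L\le c\hbar$.* No loops are retained. By (3.3), each scale contributes $O(\varepsilon)$ to the difference. By (3.7), it also contributes $O(\hbar^{-M}\varepsilon(\varepsilon L+L^{-1}))$. The sum of the minima is $O(\varepsilon(1+|\log\hbar|))$.

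- *$c\hbar\le\varepsilon L\le C_1$.* There are $O(1+|\log\hbar|)$ such scales, and each has a negligible error contributing $O(\varepsilon)$ to the difference. The windows contribute $\lesssim\varepsilon^2\hbar^{-1}\sum_{k\gtrsim\hbar/\varepsilon}\beta_k$. By (3.4), this is $O(\varepsilon)$ for $r\ge1$ and $O(\varepsilon\hbar^{-1/2})$ for $r=0$.

Together with Lemmas 1.2 and 1.4, this yields

$$|\mathsf e-\bar{\mathsf e}-\mathsf c_r+\bar{\mathsf c}_r|\lesssim\begin{cases}\varepsilon\hbar^{-1/2},&r=0,\\ \varepsilon(1+|\log\hbar|),&r\ge1.\end{cases}\tag{3.8}$$

### 3.3. Superstrong magnetic field

Let $\hbar\ge1$, and use magnetic units. On $\mathcal S$ we have $A/\hbar=H-\tau/\hbar+O(\ell)$. The levels $\lambda_n=2n+1-\tau/\hbar$ satisfy $\lambda_n\le-\frac12$ for $n<m$ and $\lambda_n\ge\frac12$ for $n>m$.

Since $(A/\hbar-\lambda_n)\Pi_nf=O(\ell)$, summably in $n$, the projector $E$ preserves the components with $n<m$ and annihilates those with $n>m$, up to $O(\ell)$. By Lemma 1.2,

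$$\mathsf e=\sum_{n<m}\|\Pi_nf\|^2+\|Ef_*\|^2+O(\ell),\qquad f_*=\Pi_mf.$$

The same formula, with the same $f$, holds for $\bar A$.

Suppose $|\nabla U(0)|\gtrsim1$. We replace $f_*$ by $F^{1/2}\mathcal T_0f_*=f_*+O(\ell)$ and apply (1.5). As $\Theta$ is Lipschitz, $[\Theta]=\Theta(\lambda_m)\|f_*\|^2+O(\ell)$ for both operators. By (2.4), the Tauberian remainder is

$$\lesssim\varepsilon^2+\sum_L\ell\eta\langle\eta\rangle^{-2}\lesssim\ell.$$

The differences of the terms $[\tilde w_L]$ add up to $O(\ell+\ell^2\log\mu)=O(\ell)$. Hence

$$|\mathsf e-\bar{\mathsf e}|\lesssim\ell.\tag{3.9}$$

Suppose instead that $\nabla U(0)$ is small. Then $|\lambda_m|\gtrsim1/\hbar$ by (0.3). Use Lemma 1.1 with any geodesic through $0$ as $\Gamma$, and put

$$\mathcal V=B/\hbar-H+\tau/\hbar=O(\ell^2+\ell/\hbar).$$

The cancellation following (2.6) gives $\Pi_m\mathcal V\Pi_m=O(\ell/\hbar)$. So $\phi=(1-R\mathcal V)f_*$ satisfies $(B/\hbar-\lambda_m)\phi=O(\ell/\hbar)$, and therefore

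$$(A/\hbar-\lambda_m)F^{-1/2}\phi=O(\ell|\lambda_m|).$$

Thus $Ef_*$ equals $f_*$ or $0$ up to $O(\ell)$, according to the sign of $\lambda_m$. The same is true for $\bar A$, and (3.9) holds again.

### 3.4. Main theorem

Multiplying (3.5), (3.6), (3.8) and (3.9) by $\ell^{-2}=\mu/h$, we obtain the result.

**Theorem 3.2.** *Let $|x|<\frac12$ and $r\ge0$. Write $e=e(x,x,0)$, $\bar e=\bar e(x,x,0)$ and*

$$\mathcal R=\mu^{-1}h^{-1}+\mu^{1/3}h^{-2/3}+\mu^2.$$

*(i) Under (0.2), for $1\le\mu\le h^{-1/2}$,*

$$\bigl|e-h^{-2}(\mathcal N_x^{\rm W}+\mathcal N_{x,{\rm corr}(r)})\bigr|\le C\mathcal R+C\mu h^{-1}(\mu^2h)^{r+1/2}.$$

*(ii) Under (0.2), for $1\le\mu\le h^{-1}$,*

$$|e-\bar e|\le C\min\bigl(\mu^{1/2}h^{-1},\ \mu^{-1/2}h^{-3/2}\bigr),$$

*and for $r\ge1$,*

$$\bigl|e-\bar e-h^{-2}(\mathcal N_{x,{\rm corr}(r)}-\bar{\mathcal N}_{x,{\rm corr}(r)})\bigr|\le C\begin{cases}\mathcal R+\mu^{-2}h^{-2}(\mu^2h)^{r+1/2},&\mu\le h^{-1/2},\\ h^{-1}(1+|\log\mu h|),&\mu\ge h^{-1/2}.\end{cases}$$

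*(iii) Under (0.3), for the Schrödinger–Pauli operator with $\mu\ge h^{-1}$,*

$$|e-\bar e|\le C\mu^{1/2}h^{-1/2}.$$

### 3.5. Remarks

**Remark 3.3.** These bounds imply those of [I1, §2.7].

The Weyl estimate there is (i) with $r=0$, because $\mathcal R\lesssim\mu^{-1}h^{-1}+\mu^2h^{-1/2}$. The estimates with corrections contain $\mu^{1/3}h^{-2/3}$ for $\mu\le h^{-2/5}$ and $\mu^{5/3}h^{-1/3}$ for $\mu\ge h^{-2/5}$. Each of these dominates $\mu^{1/3}h^{-2/3}+\mu^2$ in its range.

The range of (ii) is misprinted in [I1]; it is derived there for $h^{-1/3}\le\mu\le h^{-1}$. In this range $\mu^{-1}h^{-1}$ is absorbed by the term $\mu^{1/2}h^{-1/2}$ of [I1]. For $\mu\ge h^{-1/2}$, our $h^{-1}(1+|\log\mu h|)$ improves the bound $\mu^{-1/3}h^{-4/3}$. The bounds for $|e-\bar e|$ are those of [I1].

The first condition in (1.3) is void for $\mu\le h^{-1/2}$ if $c_0$ is small. Imposing the second one on the angles of $A$ instead of $\bar A$ affects $O(1)$ loops. Each contributes $O(\mu^{1/3}h^{-2/3})$, which is within all the bounds.

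**Remark 3.4.** The $h^2$-term in (1.1) vanishes when $g^{jk}$ and $F$ are constant. Its effect in general is seen by separating variables. With the normalization of §1.2, $\alpha=|\nabla U(0)|$ and Hermite functions $\upsilon_n$,

$$\bar e=\frac1{2\pi\ell^2}\sum_n\int_{\{(2n+1)\hbar-\tau+\alpha\ell s+\alpha^2\varepsilon^2/4\le0\}}\upsilon_n(s)^2\,ds.$$

So the $h^2$-term changes $\bar e$ by $O(\mu h\cdot\mu^{1/2}h^{-1/2})$. For bounded $\mu h$, part (iii) therefore also holds with the uncorrected pilot-model.

It cannot be omitted in general. Suppose that $V/F+(2m+1-\mathfrak z)\mu h=0$ and $q+m(m+1)\kappa\ne0$ at $x$, and let $\mu\gg h^{-3}$. The uncorrected model then fills half of the $m$-th level, while the corrected one fills almost all or almost none of it. The two kernels differ by $\asymp\mu h^{-1}$.

## Bibliography

[AK] T. Adachi, M. Kawamoto, *Avron–Herbst type formula in crossed constant magnetic and time-dependent electric fields*, Lett. Math. Phys. 102 (2012), 65–90.

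[BV] G. Boil, S. Vũ Ngọc, *Long-time dynamics of coherent states in strong magnetic fields*, Amer. J. Math. 143 (2021).

[DK] I. H. Duru, H. Kleinert, *Solution of the path integral for the H-atom*, Phys. Lett. B 84 (1979), 185–188.

[DS] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

[FV] E. V. Ferapontov, A. P. Veselov, *Integrable Schrödinger operators with magnetic fields: factorisation method on curved surfaces*, arXiv:math-ph/0007034.

[Ha] G. A. Hagedorn, *Semiclassical quantum mechanics. I*, Comm. Math. Phys. 71 (1980), 77–93.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[I1] V. Ivrii, *2D- and 3D-magnetic Schrödinger operators: short loops, pointwise spectral asymptotics and asymptotics of Dirac energy*, arXiv:1008.3587.

[I2] V. Ivrii, *Microlocal Analysis, Sharp Spectral Asymptotics and Applications III*, Springer, 2019.

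[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[ZZ] S. Zelditch, P. Zhou, *Central limit theorem for spectral partial Bergman kernels*, arXiv:1708.09267.
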